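\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AC}{\mathcal A}
\newcommand{\JJ}{\mathcal J}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cz}{\mu_{\mathrm{CZ}}}
\newcommand{\Rm}{\mathsf R}

\begin{document}

\title[Maslov class rigidity via slow homotopies]{Maslov class rigidity for Lagrangian submanifolds via slow homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kerman and \c{S}irik\c{c}i that bounds the minimal Maslov number of an easily displaceable Lagrangian product of negatively curved manifolds. The argument also removes the proportionality hypothesis, doubles the permitted displacement energy, and gives the bound $n+1$ without orientability.

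The proof follows one family of Floer spheres. Displacement enters through an elementary inequality, which allows a Hamiltonian with displaceable support to be switched off slowly at negligible cost. No chain complex, gluing theorem or curve shortening is used.
\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian submanifold $L$ of a symplectic manifold $(M^{2n},\om)$ has a Maslov class $\mu_L\colon\pi_2(M,L)\to\Z$. The nonnegative generator $N_L$ of its image is the minimal Maslov number. Our Lagrangian submanifolds are closed and connected.

Viterbo \cite{vi} discovered that the Maslov class of an embedding obeys restrictions which do not hold for immersions. For instance, $2\le N_L\le n+1$ for Lagrangian tori in $\R^{2n}$. His method is to find a periodic orbit of known index for a reparameterized geodesic flow near $L$, and to compare this index with the Maslov index of a spanning disc. Kerman and \c{S}irik\c{c}i \cite{ks} carried the method to a large class of closed and convex manifolds by means of Hofer's geometry.

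Later work in this direction treats other settings. Kerman \cite{ke2} uses action selectors on closed symplectically aspherical manifolds, and \c{S}irik\c{c}i \cite{si} studies certain weakly exact ones. Ginzburg \cite{gi} and Bator\'eo \cite{ba} consider stable coisotropic submanifolds, which in the Lagrangian case are tori. In $\C^n$ and $\C P^n$, stronger results have been obtained with symplectic field theory or string topology \cite{cm,fu,ir,li}.

The purpose of this paper is to prove the theorem of \cite{ks}, in its full generality, directly from the basic analysis of Floer's equation.

\subsection{Statement and discussion of results}

We use the terminology of \cite{ks}. Set
$$
r(M,\om)=\inf\{\om(Z)\mid Z\in\pi_2(M),\ \om(Z)>0\},\qquad \inf\emptyset=\infty .
$$
The manifold is {\bf rational} if $r(M,\om)>0$, and {\bf proportional} if $c_1$ is a real multiple of $\om$ on $\pi_2(M)$. The displacement energy $e(L)$ is the infimum of the Hofer norm
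$$
\|K\|=\int_0^1\big(\max K_t-\min K_t\big)\,dt
$$
over Hamiltonians $K$ with $\phi^1_K(L)\cap L=\emptyset$. One calls $L$ {\bf easily displaceable} if $e(L)<r(M,\om)/2$. It is {\bf split hyperbolic} if it is diffeomorphic to $P_1\times\dots\times P_k$, where each $P_i$ carries a metric of negative sectional curvature and $2\le\dim P_1\le\dots\le\dim P_k$.

\begin{Theorem}[\cite{ks}]\label{old}
Suppose that $(M^{2n},\om)$ is closed or convex, rational and proportional, and that $L$ is split hyperbolic and easily displaceable. Then some $[w]\in\pi_2(M,L)$ satisfies $\dim P_1-1\le\mu_L([w])\le n+2$. Hence $N_L\le n+2$. For orientable $L$, both upper bounds improve to $n+1$.
\end{Theorem}

We prove the following statement, which contains Theorem \ref{old}.

\begin{Theorem}\label{main}
Suppose that $(M^{2n},\om)$ is rational and is closed or convex. If $L$ is split hyperbolic and $e(L)<r(M,\om)$, then some $[w]\in\pi_2(M,L)$ satisfies
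$$
\dim P_1-1\le\mu_L([w])\le n+1 .
$$
In particular, $1\le N_L\le n+1$.
\end{Theorem}

Here is the idea. Let $H\le0$ be supported near $L$, and let $K$ displace its support. Along a Floer sphere we switch $H$ on and keep it on over a long neck. We then switch $K$ on, switch $H$ off \emph{slowly}, and switch $K$ off. Only the slow step can cost more energy than $\|K\|$. However, a loop that nearly follows the flow during this step cannot feel $H$, because the support of $H$ is displaced. So the energy stays below $r(M,\om)$, no bubbling occurs, and the constant sphere can be continued to a solution for every neck length. Stretching the neck gives a nonconstant orbit of Conley--Zehnder index $n$. A linear computation then bounds its Maslov index.

The proof in \cite{ks} finds its orbit of index $n$ by combining Sikorav's curve shortening with a chain homotopy on a Morse complex, built from Floer caps for Hamiltonian connections. It also needs an auxiliary Morse function on $M$, a Morse--Bott perturbation of the closed geodesics, and the Morse index theorem of \cite{du,we}. We need none of these, and we use no result of \cite{ks}. The analysis we quote consists of compactness, transversality and the index formula, as stated in \S\ref{floer}, and the description of the index by spectral flow.

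Several ideas are borrowed. The overall scheme is that of \cite{vi,ks}. Continuing a constant solution and stretching its domain goes back to Gromov \cite{gr} and Hofer--Viterbo \cite{hv}. Working below the bubbling threshold follows Chekanov \cite{ch}, Oh \cite{oh1} and Kerman \cite{ke1}, and slow homotopies appear in \cite{oh2}. The observation that composing with a displacing map leaves no fixed point in the support of $H$ underlies the energy--capacity inequalities of \cite{hz,sc,us}. Indeed, where Floer homology and its spectral invariants are available, our existence result, Theorem \ref{orbit}, can be deduced from such an inequality. Closest in spirit is the work of Abbondandolo, Haug and Schlenk \cite{ahs}, who construct an action selector without Floer homology. They assume asphericity, and their construction concerns actions rather than indices. Our contribution is the direct estimate of Lemmas \ref{displace} and \ref{energy}, and the short route from it to Theorem \ref{main}.

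\subsection{Organization}
Section 2 fixes conventions and states the standard facts we use. Section 3 describes the Hamiltonian near $L$, and Section 4 estimates the indices of its orbits. In Section 5 we state Theorem \ref{orbit} and deduce Theorem \ref{main} from it. Theorem \ref{orbit} is proved in Section 6, and Section 7 records a generalization.

\section{Preliminaries}

\subsection{Convex symplectic manifolds}
A compact symplectic manifold with boundary is convex if a collar of its boundary has the form $(\p M\times(-\tau_0,0],d(e^\tau\vartheta))$ for a contact form $\vartheta$. A noncompact one is convex if it is exhausted by compact convex submanifolds. A Hamiltonian is a smooth function $H\colon S^1\times M\to\R$, where $S^1=\R/\Z$, such that all the $dH_t$ are supported in one compact subset of the interior of $M$.

Passing to a large member of an exhaustion preserves the hypotheses of Theorem \ref{main}, since it cannot decrease $r(M,\om)$. So from now on $M$ is compact and rational, and we write $r=r(M,\om)$.

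Fix a compatible almost complex structure $J_0$. If $\p M\ne\emptyset$, choose a collar on which our Hamiltonian vector fields vanish, and require $d(e^\tau)\circ J_0=-e^\tau\vartheta$ there. Let $\JJ$ be a small contractible $C^0$-neighborhood of $J_0$ among the compatible structures that equal $J_0$ on the collar. The metrics $\om(\cdot,J\cdot)$ with $J\in\JJ$ are uniformly equivalent.

\subsection{Hamiltonian flows}
We define $X_H$ by $i_{X_H}\om=-dH_t$ and denote its flow by $\phi^t_H$. An {\bf orbit} always means a $1$-periodic orbit. A {\bf capped orbit} $(x,w)$ is an orbit together with a spanning disc. Its action is
$$
\AC_H(x,w)=\int_0^1H_t(x(t))\,dt-\int w^*\om .
$$
If $x$ is nondegenerate, then $(x,w)$ has a Conley--Zehnder index $\cz(x,w)$. We normalize this index so that the system $\dot\zeta=iS\zeta$ on $\C^n$ has index $\frac12\operatorname{sign}S$ when $S$ is a constant, nonsingular, real symmetric operator of norm less than $2\pi$. The loop of lines $e^{i\pi t}\R\subset\C$ has Maslov index one.

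\subsection{Floer's equation}\label{floer}
Let $G_s$ be a family of Hamiltonians and $J_{s,t}$ a family in $\JJ$, both independent of $s$ near each end of $\R$. We consider maps $u\colon\R\times S^1\to M$ satisfying
\begin{equation}\label{eq}
\p_su+J_{s,t}(u)\big(\p_tu-X_{G_s}(u)\big)=0,
\end{equation}
and we set
$$
E_s(u)=\int_0^1|\p_su(s,t)|^2\,dt,\qquad E(u)=\int_\R E_s(u)\,ds,
$$
where the norm is that of $J_{s,t}$.

At an end where $(G,J)=(0,J_0)$, we may ask that $u$ extend smoothly over the puncture. A solution is a {\bf sphere} if it extends over both punctures. It is a {\bf left cap} if it extends over $-\infty$ and converges to a nondegenerate orbit at $+\infty$, and a {\bf right cap} if the roles of the ends are reversed. Spheres and left caps are always required to satisfy $u(-\infty)=Q$, for a fixed point $Q$ outside the collar. A {\bf cylinder} is a solution for $s$-independent data that joins two nondegenerate orbits.

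On the preimage of the collar, $e^\tau\circ u$ is subharmonic. By the maximum principle, spheres and their limits stay out of the collar. The boundary of $M$ therefore plays no further role.

If $u$ extends over $-\infty$, let $\AC_u(s)$ be the $G_s$-action of the loop $u(s,\cdot)$ with the spanning disc $u|_{(-\infty,s]\times S^1}$. Differentiating and using \eqref{eq} gives
\begin{equation}\label{derivative}
\frac{d}{ds}\AC_u(s)=-E_s(u)+\int_0^1(\p_sG_s)(t,u(s,t))\,dt .
\end{equation}

We use three standard facts; see \cite{fl,sa}, \cite[Chapters 8 and 12]{ms} and, for transversality, \cite{fhs}.

\smallskip\noindent
{\bf (F1) Compactness.} Consider a sequence of spheres of energy at most $a<r$. There is no bubbling, since a bubble would have area in $(0,a]$. Hence, if the data converge, so does a subsequence of the spheres.

Suppose instead that the data are fixed except for a neck $[0,R]\times S^1$ with $R\to\infty$, on which they equal $(H,J_t)$. Then a subsequence converges on compact subsets of $\{-\infty\}\cup(\R\times S^1)$. Suppose also that every orbit of $H$ which is a limit of loops from the necks is nondegenerate. Then a subsequence converges to a broken sphere, consisting of a left cap, finitely many cylinders (possibly none) and a right cap, with matching limits. The concatenation of these pieces is homotopic to the late terms of the subsequence.

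\smallskip\noindent
{\bf (F2) Index.} Taking the constraint at $Q$ into account, the Fredholm indices are as follows.
\begin{center}
\begin{tabular}{ll}
a null-homotopic sphere & $0$\\
a left cap $u$ ending at $x$ & $\cz(x,u)-n$\\
a cylinder $v$ from $x$ to $y$ & $\cz(y,w\#v)-\cz(x,w)$\\
a right cap $u$ from $x$, with $[w\#u]=0$ & $n-\cz(x,w)$
\end{tabular}
\end{center}
Here $w$ is a spanning disc for $x$.

\smallskip\noindent
{\bf (F3) Transversality.} Given $H$, for a generic loop $J_t$ in $\JJ$ all cylinders are regular, that is, their linearized operators are onto. Suppose next that $G_s$ is locally independent of $s$ outside $[s_0,s_1]$ and vanishes on at least one side of this interval. After a generic change of $J_{s,t}$ for $s_0<s<s_1$, all nonconstant spheres and caps are regular. The same holds, in the parameterized sense, for paths of such data.

\smallskip
The second part of (F3) is the usual Sard--Smale argument, which needs only a point of the strip at which $\p_su\neq0$. If there is no such point, then on the strip $u(s,\cdot)$ is a single loop that is an orbit of every $G_s$, including the zero Hamiltonian. This loop is a constant solution of \eqref{eq}, so $u$ is constant by unique continuation.

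\section{A Hamiltonian flow near $L$}\label{near}

\subsection{The metric}
Give $L=P_1\times\dots\times P_k$ a product of negatively curved metrics, with curvature tensor $\Rm$, and set $m=\dim P_1-1$. We need only the following property.
\begin{itemize}
\item[{\bf (G)}] For every nonzero $v\in TL$, the symmetric operator $\xi\mapsto-\Rm(\xi,v)v$ is positive semidefinite and has rank at least $m$.
\end{itemize}
Indeed, this operator preserves the factors and is semidefinite on each. Some component $v_i$ of $v$ is nonzero, and the operator is definite on the orthogonal complement of $v_i$ in $TP_i$.

Identify $T^*L$ with $TL$ by the metric. By Weinstein's theorem, for small $\rho_0$ we may regard $U=\{(q,p)\mid |p|<\rho_0\}$, with the form $dp\wedge dq$, as a neighborhood of $L$ in $M$.

\subsection{The Hamiltonian and its perturbations}
Fix $0<a<A<r$. Choose a smooth function $h$ with
$$
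h=-A\ \text{ on }[0,\tfrac13\rho_0],\qquad h'>0\ \text{ on }(\tfrac13\rho_0,\tfrac23\rho_0),\qquad h=0\ \text{ on }[\tfrac23\rho_0,\infty).
$$
Let $H=h(|p|)$ on $U$, extended by zero to $M$, and let $Y$ be its support. Hamilton's equations are
\begin{equation}\label{ham}
\dot q=\frac{h'(|p|)}{|p|}\,p,\qquad \nabla_tp=0 .
\end{equation}

\begin{Proposition}\label{function}
There are Hamiltonians $H^j\le0$, vanishing outside $Y$ and converging to $H$ in $C^\infty$, with the following properties.
\begin{itemize}
\item[{\bf (H1)}] Every capped orbit of $H^j$ with action in $[-a,0)$ is nonconstant and nondegenerate.
\item[{\bf (H2)}] If $x_j$ is such an orbit for each $j$, then a subsequence converges in $C^\infty$ to a nonconstant orbit of $H$.
\end{itemize}
\end{Proposition}

\begin{proof}
A capped constant orbit of $H$ has action $-\om(Z)$ or $-A-\om(Z)$ for some $Z\in\pi_2(M)$. If either lay in $[-a,0)$, we would have $0<|\om(Z)|\le A<r$, which is impossible.

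By \eqref{ham}, a nonconstant orbit projects to a closed geodesic of length $h'(|p|)$. These lengths are bounded away from zero. So all nonconstant orbits lie in a shell $V=\{\rho_1<|p|<\rho_2\}$ on whose closure $H<0$ and $dH\ne0$.

By the Sard--Smale theorem, a generic time-dependent perturbation of $H$ vanishing outside $V$ makes every orbit that meets $V$ nondegenerate. Choose such Hamiltonians $H^j\to H$, close enough to $H$ that $H^j_t<0$ and $dH^j_t\neq0$ on $\overline V$. An orbit of $H^j$ that misses $V$ is a constant orbit of $H$, with unchanged actions. Thus every capped orbit with action in $[-a,0)$ meets $V$, and (H1) follows. By Arzel\`a--Ascoli, a sequence of such orbits subconverges to an orbit of $H$ meeting $\overline V$, which is nonconstant.
\end{proof}

\section{Index relations}

\subsection{A relative index}
Let $W\to S^1$ be a Euclidean vector bundle with a metric connection. A field $S$ of real-linear symmetric endomorphisms of $W\otimes\C$ defines a linear Hamiltonian system $\nabla_t\zeta=iS\zeta$. Call it nondegenerate if it has no nonzero periodic solution. In that case, choose a unitary trivialization of $W\otimes\C$ and set
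$$
\iota(S)=(\text{Conley--Zehnder index of the flow})-(\text{Maslov index of the loop }W).
$$
A change of trivialization alters both terms by the same amount, so $\iota(S)$ is well defined. It is additive under direct sums, and constant under deformations of $(\nabla,S)$ through nondegenerate systems.

The difference $\iota(S_1)-\iota(S_0)$ is the spectral flow of the self-adjoint operators $i\nabla_t+S$ from $S_0$ to $S_1$; see \cite{rs,sa}. The eigenvalues of these operators increase with $S$. Hence, if the periodic solutions for $S$ form a space of dimension $d$, then for all small $\delta>0$ and all nondegenerate $S'$ with $\|S'-S\|_{C^0}<\delta$,
\begin{equation}\label{squeeze}
\iota(S-\delta)\le\iota(S')\le\iota(S+\delta)=\iota(S-\delta)+d .
\end{equation}

Write $\zeta=\eta+i\xi$. For symmetric endomorphism fields $B,C$ of $W$, put $S_{B,C}\,\zeta=B\eta-iC\xi$. The corresponding system is
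\begin{equation}\label{linear}
\nabla_t\xi=B\eta,\qquad\nabla_t\eta=C\xi .
\end{equation}

\begin{Lemma}\label{model}
If $B>0$ and $C\ge0$, then for small $\delta>0$,
$$
\iota(S_{B,C}-\delta)=0\qquad\text{and}\qquad\iota(S_{B,C}+\delta)\le\dim\ker C(0).
$$
\end{Lemma}

\begin{proof}
A periodic solution of \eqref{linear} satisfies
$$
0=\int_0^1\frac{d}{dt}\langle\xi,\eta\rangle\,dt=\int_0^1\big(\langle B\eta,\eta\rangle+\langle C\xi,\xi\rangle\big)\,dt .
$$
So $\eta=0$, $C\xi=0$, and $\xi$ is parallel. Therefore $d\le\dim\ker C(0)$. Since $S_{B,C}-\delta=S_{B-\delta,C+\delta}$, it remains by \eqref{squeeze} to show that $\iota(S_{B,C})=0$ whenever $B,C>0$.

All such systems are nondegenerate, for every metric connection. We may therefore deform to $B=C=1$ and to a connection for which $W$ is a parallel orthogonal sum of line bundles. By additivity, assume that $W$ is a line bundle. Trivialize $W\otimes\C$ so that a parallel unit section of $W$ over $[0,1]$ becomes $e^{i\pi\nu t}$, with $\nu\in\{0,1\}$. The Maslov index of $W$ is then $\nu$, and the flow is $e^{i\pi\nu t}\exp(t\sigma)$, where $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

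If $\nu=0$, the flow has index $\frac12\operatorname{sign}\operatorname{diag}(1,-1)=0$. If $\nu=1$, its endpoint has negative eigenvalues, and this persists as $\sigma$ is scaled to zero. Its index is thus that of $e^{i\pi t}$, which is one. In both cases $\iota=0$.
\end{proof}

\subsection{Bounds on the Maslov class}
Let $w$ be a spanning disc for a loop in $U$. Attaching the annulus that contracts the loop to $L$ along the fibers gives a class $[w]\in\pi_2(M,L)$. The integer $\mu_L([w])$ is the Maslov index of the vertical Lagrangian subbundle along the loop, in the trivialization determined by $w$.

\begin{Proposition}\label{index}
Let $H^j\to H$ be as in Section \ref{near}, and let $(x_j,w_j)$ be nondegenerate capped orbits of $H^j$ such that $x_j$ converges to a nonconstant orbit $x$ of $H$. Then for large $j$,
$$
-1\le\cz(x_j,w_j)-\mu_L([w_j])\le n-m .
$$
\end{Proposition}

\begin{proof}
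Write $x=(q,p)$, $\rho=|p|$, $b=h'(\rho)/\rho>0$ and $W=q^*TL$. The Levi-Civita connection identifies $x^*TM$ symplectically with $W\otimes\C$, where $\xi$ is the horizontal and $\eta$ the vertical component. Linearizing \eqref{ham} gives the system \eqref{linear} with
$$
B=h''(\rho)\ \text{ on }\R p,\qquad B=b\ \text{ on }p^\perp,\qquad C=-b\,\Rm(\cdot,p)p .
$$
Let $S=S_{B,C}$. The system respects the parallel splitting $W=\R p\oplus p^\perp$.

On $p^\perp$ we have $B>0$ and, by (G), $C\geq0$ with $\dim\ker C\le n-1-m$. By Lemma \ref{model}, this block contributes $0$ to $\iota(S-\delta)$ and at most $n-1-m$ to $\iota(S+\delta)$.

On the trivial line bundle $\R p$, the operator $S\pm\delta$ is the constant matrix $\operatorname{diag}(h''(\rho)\pm\delta,\pm\delta)$. For small $\delta$ its determinant is small and nonzero, so a symplectic rescaling of the two coordinates makes the matrix itself small. This block therefore contributes half its signature, which is $-1$, $0$ or $1$. Altogether,
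$$
\iota(S-\delta)\ge-1,\qquad\iota(S+\delta)\le n-m .
$$

Now choose symplectic identifications $x_j^*TM\cong x^*TM$ that converge smoothly to the identity. They turn the linearized flows of $H^j$ into systems $S_j\to S$, and the vertical subbundles along $x_j$ into loops converging to $W$. For large $j$ we thus have $\cz(x_j,w_j)-\mu_L([w_j])=\iota(S_j)$, and \eqref{squeeze} completes the proof.
\end{proof}

\section{Hamiltonians with displaceable support and the proof of Theorem \ref{main}}

The next result supplies the orbits to which Proposition \ref{index} is applied. It does not involve $L$.

\begin{Theorem}\label{orbit}
Let $Y\subset M$ be compact, and let $K$ be a Hamiltonian with $\phi^1_K(Y)\cap Y=\emptyset$ and $\|K\|<a<r$. Let $H\le0$ be a Hamiltonian that vanishes outside $Y$ and is not identically zero. Suppose that all capped orbits of $H$ with action in $[-a,0)$ are nonconstant and nondegenerate. Then one of them has Conley--Zehnder index $n$.
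\end{Theorem}

\subsection{Proof of Theorem \ref{main} assuming Theorem \ref{orbit}}
Since $e(L)<r$, there are a Hamiltonian $K$ displacing $L$ and a number $a$ with $\|K\|<a<r$. Take $U$ so small that $\phi^1_K$ displaces it, and let $H^j$ be given by Proposition \ref{function}. By (H1) and Theorem \ref{orbit}, each $H^j$ has a capped orbit $(x_j,w_j)$ of index $n$ with action in $[-a,0)$. By (H2), Proposition \ref{index} applies to a subsequence, and it gives
$$
m\le\mu_L([w_j])\le n+1 .
$$
As $m=\dim P_1-1\ge1$ and $N_L$ divides $\mu_L([w_j])$, we obtain $1\le N_L\le n+1$. \qed

\section{Proof of Theorem \ref{orbit}}

\subsection{Overview}
We first express displacement as an inequality for loops. This inequality bounds the energy of a family of spheres, which therefore exist for every neck length. The desired orbit appears when the neck is stretched.

Reparameterizing time does not affect time-one maps, Hofer norms, actions or indices. So we may assume that
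$$
H_t=0\ \text{ for }t\in[\tfrac12,1],\qquad K_t=0\ \text{ for }t\in[0,\tfrac12].
$$
For the point $Q$ of \S\ref{floer} we take any point of $Y$ with $\int_0^1H_t(Q)\,dt<0$.

\subsection{The displacement inequality}

\begin{Lemma}\label{displace}
There is a constant $c>0$ such that, for every $b\in[0,1]$ and every smooth loop $y$ in $M$,
$$
\int_0^1|H_t(y(t))|\,dt\le c\int_0^1|\dot y-X_{bH+K}(y)|^2\,dt .
$$
The norm may be that of any loop in $\JJ$.
\end{Lemma}

\begin{proof}
The norms are uniformly equivalent, so it suffices to use $J_0$. The left side is bounded. If the lemma fails, there are therefore $b_j$ and $y_j$ for which the left side is nonzero while the integral on the right tends to zero. In particular, each $y_j$ meets $Y$ at some time in $[0,\frac12]$.

The derivatives $\dot y_j$ are bounded in $L^2$. By Arzel\`a--Ascoli, a subsequence converges uniformly to an orbit $y$ of some $bH+K$, and $y$ also meets $Y$ at some time in $[0,\frac12]$. During this interval $y$ follows the flow of $bH$, which preserves $Y$. Hence $y(0)$ and $y(\frac12)$ both lie in $Y$. But then $y(0)=y(1)=\phi^1_K(y(\frac12))$ lies in $Y\cap\phi^1_K(Y)$, which is empty.
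\end{proof}

\subsection{Floer spheres}
Define $\eps\in(0,1)$ by $\|K\|=(1-\eps)a$, and fix $T>c/\eps$. For $R\ge1$, choose smooth functions $\alpha,\beta\colon\R\to[0,1]$ that are constant except for four monotone transitions:
\begin{enumerate}
\item on $[-1,0]$, $\alpha$ rises from $0$ to $1$;
\item on $[R,R+1]$, $\beta$ rises from $0$ to $1$;
\item on $[R+1,R+T+1]$, $\alpha$ falls from $1$ to $0$, with $|\alpha'|\le\eps/c$;
\item on $[R+T+1,R+T+2]$, $\beta$ falls from $1$ to $0$.
\end{enumerate}
As $R$ varies, the first transition is kept fixed and the other three are translated. Consider the Hamiltonians
$$
G_s=\kappa\,\alpha(s)H+\lambda\,\beta(s)K,
$$
where $(\kappa,\lambda)$ runs along the path $\Gamma$ that goes straight from $(0,0)$ to $(0,1)$ and then to $(1,1)$. In the next two lemmas, $J_{s,t}$ is any family in $\JJ$ that equals $J_0$ for $s\notin[-1,R+T+2]$.

\begin{Lemma}\label{energy}
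For $(\kappa,\lambda)\in\Gamma$, every null-homotopic sphere $u$ satisfies $E(u)\le a$ and $\AC_u(R)\ge-a$.
\end{Lemma}

\begin{proof}
Set
$$
I=\int_R^\infty\!\!\int_0^1(\p_sG_s)(t,u(s,t))\,dt\,ds .
$$
Transitions (2) and (4) together contribute at most $\|K\|$ to $I$. Transition (3) contributes nothing if $\kappa=0$. Otherwise $\lambda=1$, so during this transition $G_s=bH+K$ with $b=\kappa\alpha(s)\in[0,1]$. By \eqref{eq} we have $|\p_tu-X_{G_s}(u)|=|\p_su|$, and Lemma \ref{displace} gives
$$
\int_0^1(\p_sG_s)(t,u)\,dt\le\frac{\eps}{c}\int_0^1|H_t(u)|\,dt\le\eps E_s(u).
$$
Therefore
$$
I\le(1-\eps)a+\eps E(u).
$$

Since $u$ is null-homotopic, $\AC_u(\pm\infty)=0$. Since $H\le0$, we have $\p_sG_s\le0$ for $s\le R$. Integrating \eqref{derivative} over $\R$ thus gives $E(u)\le I$. It follows that $E(u)\le a$, and then that $I\le a$. Integrating \eqref{derivative} over $[R,\infty)$ gives $\AC_u(R)\ge-I\ge-a$.
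\end{proof}

\begin{Lemma}\label{exist}
For $(\kappa,\lambda)=(1,1)$ and every $R$, there is a null-homotopic sphere.
\end{Lemma}

\begin{proof}
At $(0,0)$ a null-homotopic sphere has zero energy, so it is the constant map $Q$. This solution is regular. Indeed, its index is zero, and an element of the kernel is a solution of \eqref{eq} with $G=0$ in the vector space $T_QM$ that vanishes at $-\infty$. It too has zero energy, and so it vanishes.

For $\lambda>0$ the constant map $Q$ is not a solution, because $\phi^1_K(Q)\neq Q$. Suppose that there is no solution at $(1,1)$. By (F3), a generic perturbation of $J_{s,t}$ along $\Gamma$, fixed at the endpoints, makes the null-homotopic spheres over $\Gamma$ a one-dimensional manifold. It is compact by Lemma \ref{energy} and (F1), and it has exactly one boundary point. This is impossible.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{orbit}}
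Take $(\kappa,\lambda)=(1,1)$, so that $G_s=H$ on the neck $[0,R]\times S^1$. On the neck we use a generic loop $J_t$. We extend it generically over $[-1,0]$ and $[R,R+T+2]$, in a way that is independent of $R$ up to translation. By (F3), all cylinders and all nonconstant left and right caps for these data are regular.

Let $u_R$ be the spheres given by Lemma \ref{exist}, with $R\to\infty$. By Lemma \ref{energy} and (F1), a subsequence converges on compact subsets of $\{-\infty\}\cup(\R\times S^1)$ to a solution $u_-$ with $u_-(-\infty)=Q$. By \eqref{derivative},
$$
\AC_{u_-}(0)=-\int_{-\infty}^0E_s(u_-)\,ds+\int_{-1}^0\alpha'(s)\int_0^1H_t(u_-(s,t))\,dt\,ds .
$$
Neither term is positive. If the first vanishes, then $u_-=Q$ for $s\le0$, and the second equals $\int_0^1H_t(Q)\,dt<0$. So $\AC_{u_-}(0)<0$. On the neck, $\AC_{u_R}$ is nonincreasing. Together with Lemma \ref{energy}, this gives a $\delta>0$ such that, for large $R$ in the subsequence,
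\begin{equation}\label{window}
-a\le\AC_{u_R}(s)\le-\delta\qquad\text{for all }s\in[0,R].
\end{equation}

Let $x$ be an orbit of $H$ that is a limit of loops from the necks. Transfer the spanning discs of these loops to $x$ by attaching thin annuli. The resulting actions approach the interval $[-a,-\delta]$, by \eqref{window}. By rationality, the actions of $x$ form a closed discrete set, so eventually they lie in this interval. By hypothesis, $x$ is then nondegenerate and nonconstant.

Thus (F1) yields a null-homotopic broken sphere $(u_-,v_1,\dots,v_l,u_+)$, and each of its pieces is regular. Let $x_0,\dots,x_l$ be the orbits at which it breaks, with spanning discs $w_i=u_-\#v_1\#\cdots\#v_i$. A regular solution has nonnegative index, so (F2) gives
$$
n\le\cz(x_0,w_0)\le\dots\le\cz(x_l,w_l)\le n .
$$
Hence $(x_0,w_0)$ has index $n$. Its action is $\lim_{s\to\infty}\AC_{u_-}(s)$, which lies in $[-a,-\delta]$ by \eqref{window}. \qed

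\section{Generalizations}

The product structure of $L$ was used only to verify (G). The same proof therefore gives the following result.

\begin{Theorem}
Let $(M^{2n},\om)$ be rational and closed or convex, and let $L$ be a Lagrangian submanifold with $e(L)<r(M,\om)$. Suppose that $L$ has a metric of nonpositive sectional curvature for which $\Rm(\cdot,v)v$ has rank at least $m$ whenever $v\ne0$. Then $m\le\mu_L([w])\le n+1$ for some $[w]\in\pi_2(M,L)$.
\end{Theorem}

If the Ricci curvature of this metric is negative, one can take $m=1$, and so $1\le N_L\le n+1$. This covers all closed locally symmetric spaces of noncompact type. For a flat metric $m=0$ and the statement is empty, so the argument does not recover Viterbo's theorem on tori.

\begin{thebibliography}{FHS}

\bibitem[AHS]{ahs} A. Abbondandolo, C. Haug, F. Schlenk, A simple construction of an action selector on aspherical symplectic manifolds, arXiv:1902.00731.

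\bibitem[Ba]{ba} M. Bator\'eo, On the rigidity of the coisotropic Maslov index on certain rational symplectic manifolds, arXiv:1110.1434.

\bibitem[Ch]{ch} Yu. Chekanov, Lagrangian intersections, symplectic energy, and areas of holomorphic curves, \emph{Duke Math. J.} {\bf 95} (1998), 213--226.

\bibitem[CM]{cm} K. Cieliebak, K. Mohnke, Punctured holomorphic curves and Lagrangian embeddings, \emph{Invent. Math.} {\bf 212} (2018), 213--295.

\bibitem[Du]{du} J. J. Duistermaat, On the Morse index in variational calculus, \emph{Adv. Math.} {\bf 21} (1976), 173--195.

\bibitem[Fl]{fl} A. Floer, Symplectic fixed points and holomorphic spheres, \emph{Comm. Math. Phys.} {\bf 120} (1989), 575--611.

\bibitem[FHS]{fhs} A. Floer, H. Hofer, D. Salamon, Transversality in elliptic Morse theory for the symplectic action, \emph{Duke Math. J.} {\bf 80} (1995), 251--292.

\bibitem[Fu]{fu} K. Fukaya, Application of Floer homology of Lagrangian submanifolds to symplectic topology, in \emph{Morse theoretic methods in nonlinear analysis and in symplectic topology}, Springer, 2006, 231--276.

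\bibitem[Gi]{gi} V. L. Ginzburg, On the Maslov class rigidity for coisotropic submanifolds, arXiv:0910.5037.

\bibitem[Gr]{gr} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, \emph{Invent. Math.} {\bf 82} (1985), 307--347.

\bibitem[HV]{hv} H. Hofer, C. Viterbo, The Weinstein conjecture in the presence of holomorphic spheres, \emph{Comm. Pure Appl. Math.} {\bf 45} (1992), 583--622.

\bibitem[HZ]{hz} H. Hofer, E. Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem[Ir]{ir} K. Irie, Chain level loop bracket and pseudo-holomorphic disks, \emph{J. Topol.} {\bf 13} (2020), 870--938.

\bibitem[Ke1]{ke1} E. Kerman, Hofer's geometry and Floer theory under the quantum limit, arXiv:math/0703064.

\bibitem[Ke2]{ke2} E. Kerman, Action selectors and Maslov class rigidity, arXiv:0901.1352.

\bibitem[K\c{S}]{ks} E. Kerman, N. \.{I}. \c{S}irik\c{c}i, Maslov class rigidity for Lagrangian submanifolds via Hofer's geometry, \emph{Comment. Math. Helv.} {\bf 85} (2010), 907--949; arXiv:0808.1422.

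\bibitem[Li]{li} S. Li, The topology of Lagrangian submanifolds via open-closed string topology, arXiv:2604.08481.

\bibitem[MS]{ms} D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[Oh1]{oh1} Y.-G. Oh, Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings, \emph{Math. Res. Lett.} {\bf 4} (1997), 895--905.

\bibitem[Oh2]{oh2} Y.-G. Oh, Chain level Floer theory and Hofer's geometry of the Hamiltonian diffeomorphism group, \emph{Asian J. Math.} {\bf 6} (2002), 579--624.

\bibitem[RS]{rs} J. Robbin, D. Salamon, The spectral flow and the Maslov index, \emph{Bull. London Math. Soc.} {\bf 27} (1995), 1--33.

\bibitem[Sa]{sa} D. Salamon, Lectures on Floer homology, in \emph{Symplectic geometry and topology}, IAS/Park City Math. Ser. 7, Amer. Math. Soc., 1999, 143--229.

\bibitem[Sc]{sc} M. Schwarz, On the action spectrum for closed symplectically aspherical manifolds, \emph{Pacific J. Math.} {\bf 193} (2000), 419--461.

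\bibitem[\c{S}i]{si} N. \.{I}. \c{S}irik\c{c}i, A minimal Maslov number condition for displaceability in certain weakly exact symplectic manifolds, \emph{Results Math.} {\bf 77} (2022), no. 4.

\bibitem[Us]{us} M. Usher, The sharp energy-capacity inequality, \emph{Commun. Contemp. Math.} {\bf 12} (2010), 457--473.

\bibitem[Vi]{vi} C. Viterbo, A new obstruction to embedding Lagrangian tori, \emph{Invent. Math.} {\bf 100} (1990), 301--320.

\bibitem[We]{we} J. Weber, Perturbed closed geodesics are periodic orbits: index and transversality, \emph{Math. Z.} {\bf 241} (2002), 45--82.

\end{thebibliography}

\end{document}
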